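\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\cone}[1]{\mathsf{C}(#1)}
\newcommand{\sus}{\mathsf{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{A direct proof that computable type is not preserved by products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amir and Hoyrup proved that a finite simplicial complex can have computable type while its product with the circle does not, and that the same happens for pairs and the interval. We give a short proof based on an explicit example: take the unit tangent bundle of the $5$-sphere, fill one fiber with a ball, and form the suspension or the cone. One half of the argument comes down to the fact that the $5$-sphere is not an H-space. The other half is a formula followed by a degree count.
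\end{abstract}

\section{Introduction}

A compact space has \emph{computable type} when, in each of its copies in the Hilbert cube, an algorithm listing the balls that miss the copy can be turned into one listing the balls that meet it. Spheres have this property by a theorem of Miller \cite{Miller02}, and closed manifolds by a theorem of Iljazovi\'c \cite{Iljazovic13}. For finite simplicial complexes, Amir and Hoyrup \cite{AH22} identified it with a topological condition, the $\epsilon$-surjection property: all self-maps close enough to the identity are onto.

\v{C}elar and Iljazovi\'c \cite{CI21} asked whether computable type passes to products. The main result of \cite{AH23} (Theorem 5.2 and Corollary 6.4 there) is that it does not, even when one factor is the circle, or the interval with its endpoints. That proof, the only one we know of, has four stages. The $\epsilon$-surjection property is reduced to a property of local cones. This property is translated into the non-triviality of certain quotient maps to spheres. These maps are then computed for two balls glued along a map $f:\Sp_m\to\Sp_n$. Finally, an $f$ that survives one suspension but not two is obtained from computations of homotopy groups of spheres, or of desuspensions of Whitehead products.

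In this article we prove the same result, for spaces and for pairs, without any of these stages. The example is given by equations, and the proof consists of two direct verifications, Propositions \ref{prop_onto} and \ref{prop_not_onto}. Besides basic algebraic topology, it uses only the fact that $\Sp_5$ is not an H-space, which follows from one Adem relation. As in \cite{AH23}, the characterization from \cite{AH22} serves at the end to restate the result in terms of computability.

Several ideas come from earlier work. Filling a sphere with a ball and then taking the cone and the suspension is the pattern of the examples in \cite{AH23}. One of these examples rests on G.~W.~Whitehead's theorem $[\iota_5,\iota_5]\neq 0$ \cite{Whitehead50}, which is another way of saying that $\Sp_5$ is not an H-space. The rescaling of cones is from \cite{AH22}. The link between the tangent bundle of a sphere and H-space structures is classical, see Milnor and Spanier \cite{MS60}, and the map $\varphi$ of Section \ref{sec_product} is a Pontryagin--Thom collapse. Our contribution is the choice of the space and the two verifications. The resulting complex has dimension $10$, against $9$ for the smallest one in \cite{AH23}.

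Section \ref{sec_example} defines the example and states the theorem. Section \ref{sec_factors} deals with the factors and Section \ref{sec_product} with the products. Section \ref{sec_computable} draws the consequences for computable type, and shows that homology alone gives a counter-example if neither factor is prescribed. Section \ref{sec_conclusion} concludes. The appendix recalls the classical argument about $\Sp_5$.

\subsection{Preliminaries}

Maps are continuous and spaces are compact metric spaces; the choice of a compatible metric will play no role. We write $\BB_n$ and $\Sp_{n-1}$ for the unit ball and the unit sphere of $\R^n$. A \textbf{simplicial pair} is a pair homeomorphic to a finite simplicial complex with a subcomplex.

Following \cite{AH22}, $(X,A)$ has the \textbf{surjection property} when all maps $f:X\to X$ fixing $A$ pointwise are onto. It has the \textbf{$\epsilon$-surjection property} when this holds for those $f$ that also satisfy $d(f,\id_X)<\epsilon$. A space $X$ is treated as the pair $(X,\emptyset)$, and $(X,A)\times(X',A')$ denotes $(X\times X',\,A\times X'\cup X\times A')$.

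We use the following standard facts.
\begin{itemize}
\item A compact semialgebraic set has a finite triangulation in which finitely many given closed semialgebraic subsets are subcomplexes (Theorem 9.2.1 in \cite{BCR98}).
\item A self-map of a finite simplicial complex that is close enough to the identity is homotopic to it. (Embed the complex in $\R^N$ and compose the straight-line homotopy with a neighborhood retraction.)
\item The degree of a self-map of a sphere is the sum of its local degrees over any finite fiber, and a map of degree $0$ is null-homotopic (Proposition 2.30 and Corollary 4.25 in \cite{Hatcher02}).
\item Whitehead's theorem: a map between simply connected CW-complexes that induces isomorphisms in integral homology is a homotopy equivalence (Corollary 4.33 in \cite{Hatcher02}).
\end{itemize}

\section{The counter-example}\label{sec_example}

We view $\Sp_5$ as the unit sphere of $\mathbb{C}^3=\R^6$, with the real inner product. Note that $ix\perp x$ for every $x$. Fix a point $e\in\Sp_5$ and let
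\begin{align*}
V&=\{(x,v)\in\Sp_5\times\Sp_5: v\perp x\},\\
B&=\{(e,v): v\perp e,\ |v|\leq 1\},\\
L&=V\cup B.
\end{align*}
Thus $V$ is the unit tangent bundle of $\Sp_5$, which is connected, and $B$ is a $5$-ball whose boundary $F=V\cap B$ is the fiber of $V$ over $e$.

For $Z\in\{F,B,V,L\}$, the \textbf{cone} and the \textbf{suspension} of $Z$ are realized as
\begin{align*}
\cone{Z}&=\{(tx,tv):(x,v)\in Z,\ 0\leq t\leq 1\},\\
\sus Z&=\{(tx,tv,s):(x,v)\in Z,\ t\geq 0,\ t^2+s^2=1\}.
\end{align*}
These are the usual cone and suspension, because $|x|=1$ makes $t$ the norm of the first component. They are compact semialgebraic sets, so they can be triangulated compatibly with their inclusions. We set
\begin{equation*}
X=\cone{L}\qquad\text{and}\qquad Y=\sus L.
\end{equation*}
The space $Y$ consists of two copies of $X$ glued along $L$. We identify $X$ with the upper one, where $s\geq 0$.

\begin{theorem}[Product]\label{thm_main}
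The simplicial pair $(X,L)$ and the finite simplicial complex $Y$ satisfy the following.
\begin{enumerate}
\item $(X,L)$ has the surjection property, whereas $(X,L)\times(\BB_1,\Sp_0)$ fails the $\epsilon$-surjection property for every $\epsilon>0$.
\item $Y$ has the $\epsilon$-surjection property for some $\epsilon>0$, whereas $Y\times\Sp_1$ fails it for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

\section{The (\texorpdfstring{$\epsilon$}{epsilon}-)surjection property for the factors}\label{sec_factors}

Both positive assertions follow from one global property of $Y$.

\begin{proposition}\label{prop_onto}
Every map $f:Y\to Y$ that is homotopic to the identity is surjective.
\end{proposition}

\begin{proof}
Write $W=\sus V$, $E=\sus B$ and $S=\sus F$. Then $Y=W\cup E$, and $E$ is a $6$-ball with boundary $S=W\cap E$. Define
\begin{equation*}
\pi:\Sp_5\times\Sp_5\to W,\qquad \pi(x,y)=\big(\sqrt{1-s^2}\,x,\ y-sx,\ s\big),\quad\text{where }s=\langle x,y\rangle.
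\end{equation*}
This map collapses the diagonal $\{y=x\}$ and the antidiagonal $\{y=-x\}$ to the two poles of $W$, and is a homeomorphism between the complements. It sends $\{e\}\times\Sp_5$ homeomorphically onto $S$.

Suppose that $f$ is not surjective. Its image is closed and $S$ is nowhere dense in $Y$, so $f$ omits a point $p\notin S$.

\medskip\noindent\emph{Case 1: $p\in W\setminus S$.}
The map $\pi$ is a homeomorphism over a neighborhood of $p$ in $Y$. It therefore sends the fundamental class of $\Sp_5\times\Sp_5$ to a generator of $H_{10}(Y,Y\setminus\{p\})\cong\Z$. This is impossible, since $\pi$ is homotopic in $Y$ to $f\circ\pi$, which omits $p$.

\medskip\noindent\emph{Case 2: $p\in E\setminus S$.}
Let $\alpha:S\to W$ and $\beta:W\to Y$ be the inclusions. Since $Y\setminus\{p\}$ deformation retracts onto $W$, there is a map $g:Y\to W$ such that $\beta\circ g\simeq f\simeq\id_Y$. As $W$ is connected, we can deform $g$ so that it fixes a vertex of $S$. Using this vertex as base point, we get a map
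\begin{equation*}
(\alpha,g):S\vee Y\to W.
\end{equation*}
Because $E$ is contractible, the Mayer--Vietoris sequence of $Y=W\cup E$ reads
\begin{equation*}
\cdots\to\widetilde{H}_k(S)\xrightarrow{\ \alpha_*\ }\widetilde{H}_k(W)\xrightarrow{\ \beta_*\ }\widetilde{H}_k(Y)\to\widetilde{H}_{k-1}(S)\to\cdots
\end{equation*}
In every degree, $g_*$ is a right inverse of $\beta_*$. The sequence thus breaks into split short exact sequences, and $(\alpha,g)$ induces isomorphisms in homology. The spaces $S$, $Y$ and $W$ are suspensions of connected complexes, hence simply connected. By Whitehead's theorem, $(\alpha,g)$ is a homotopy equivalence. A homotopy inverse, followed by the projection $S\vee Y\to S$, gives a map $r:W\to S$ with $r|_S\simeq\id_S$.

Now consider $\mu=r\circ\pi:\Sp_5\times\Sp_5\to S\cong\Sp_5$. It has degree $\pm1$ on $\{e\}\times\Sp_5$, and it is constant on the diagonal. The homology class of the diagonal is the sum of the classes of the two factors, so $\mu$ has degree $\mp1$ on $\Sp_5\times\{e\}$. No such map exists, because $\Sp_5$ is not an H-space (Theorem \ref{thm_hspace}).
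\end{proof}

\begin{corollary}\label{cor_factors}
$Y$ has the $\epsilon$-surjection property for some $\epsilon>0$, and $(X,L)$ has the surjection property.
\end{corollary}

\begin{proof}
The first assertion holds because maps close to $\id_Y$ are homotopic to $\id_Y$. For the second, let $f:X\to X$ fix $L$ pointwise. Since $X$ is contractible and $L$ is a subcomplex, $f$ is homotopic to $\id_X$ relative to $L$. Extending $f$ by the identity on the lower half of $Y$ gives a map homotopic to $\id_Y$, which is surjective by Proposition \ref{prop_onto}. Hence $f$ is surjective.
\end{proof}

\section{The product}\label{sec_product}

Let $(P,J)=(X,L)\times(\BB_1,\Sp_0)$. We write the points of $P$ as $z=(tx,tv,a)$, with $(x,v)\in L$, $t\in[0,1]$ and $a\in[-1,1]$, and we put $\norm{z}=\max(t,|a|)$. Then $J=\{z\in P:\norm{z}=1\}$, and $P$ is the cone on $J$ with tip $0$.

\subsection{A non-surjective map}

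The plan is to push the outer half of $P$ radially onto the whole of $P$. This frees the inner half, which we use to cancel a degree.

\begin{proposition}\label{prop_not_onto}
There is a non-surjective map $h:P\to P$ that fixes $J$ pointwise.
\end{proposition}

\begin{proof}
We have $P=M\cup K$, where
\begin{align*}
M&=\cone{V}\times[-1,1],\\
K&=\cone{B}\times[-1,1]=\{(te,w,a):w\perp e,\ |w|\leq t\leq 1,\ |a|\leq 1\}.
\end{align*}
The set $K$ is a $7$-dimensional convex body. Its boundary is the $6$-sphere
\begin{equation*}
\partial K=(K\cap M)\cup(K\cap J),\qquad\text{where }K\cap M=\cone{F}\times[-1,1],
\end{equation*}
and it contains $0$. We will construct $h$ with values in $M\cup\partial K$, so that $h$ omits $K\setminus\partial K$.

\medskip\noindent\emph{Definition of $h$ on $M\cup\partial K$.}
For $z=(tx,tv,a)\in M$ with $t>0$, let
\begin{equation*}
u(z)=tv+ax-\tfrac14\,ix\ \in\R^6.
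\end{equation*}
Since $v$ and $ix$ are unit vectors orthogonal to $x$,
\begin{equation}\label{eq_bound}
|u(z)|^2=|tv-\tfrac14\,ix|^2+a^2\geq(t-\tfrac14)^2+a^2.
\end{equation}
Let $D\subseteq\R^6$ be the open ball of radius $1/8$ centered at the origin. Choose a map $c:\R^6\to\partial K$ that sends $D$ homeomorphically onto $\partial K\setminus\{0\}$ and the complement of $D$ to $0$. Define $\varphi:M\to\partial K$ by $\varphi(z)=c(u(z))$ if $t>0$, and $\varphi(z)=0$ if $t=0$. By \eqref{eq_bound}, $\varphi(z)=0$ unless $1/8<t<3/8$ and $|a|<1/8$. So $\varphi$ is continuous and vanishes where $\norm{z}\geq 3/8$.

For $z\in M\cup\partial K$, set
\begin{equation*}
h(z)=\begin{cases}
\varphi(z)&\text{if }\norm{z}\leq 1/2,\\
\big(2-1/\norm{z}\big)\,z&\text{if }\norm{z}\geq 1/2.
\end{cases}
\end{equation*}
The first line makes sense because $\partial K\setminus M\subseteq J$, and both lines give $0$ when $\norm{z}=1/2$. The map $h$ fixes $J$ pointwise. As $M$ and $K\cap M$ are star-shaped with respect to $0$, it sends $M\cup\partial K$ into itself and $\partial K$ into itself.

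\medskip\noindent\emph{Extension of $h$ to $K$.}
We compute the degree of $h$ on $\partial K$. The points of $\partial K$ that are not sent to $0$ form two disjoint open sets,
\begin{equation*}
U_1=\{z\in\partial K:\norm{z}>1/2\}\qquad\text{and}\qquad U_2=\{z\in K\cap M:t>0,\ u(z)\in D\}.
\end{equation*}
The set $U_1$ is mapped radially and homeomorphically onto $\partial K\setminus\{0\}$.

On $K\cap M$ we have $x=e$, and we can use the coordinates $w=tv\in e^\perp$ and $a$, which range over $|w|\leq 1$ and $|a|\leq 1$. In these coordinates,
\begin{equation*}
u(z)=w+ae-\tfrac14\,ie.
\end{equation*}
This is the restriction of an affine isometry $e^\perp\times\R\to\R^6$, under which $D$ corresponds to the ball of radius $1/8$ centered at $(w,a)=(ie/4,0)$. That ball lies in the region $0<|w|<1$, $|a|<1$. So $u$ maps $U_2$ homeomorphically onto $D$, and $h=c\circ u$ maps $U_2$ homeomorphically onto $\partial K\setminus\{0\}$.

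The degree of $h|_{\partial K}$ is therefore a sum of two local degrees, each equal to $\pm1$. Precomposing $c$ with a linear reflection of $\R^6$ changes the sign of the second and leaves the first unchanged. We can thus choose $c$ so that the degree is $0$. Then $h|_{\partial K}$ is null-homotopic and extends to a map $K\to\partial K$. Since $K\cap(M\cup\partial K)=\partial K$, this completes the definition of $h$ on $P$.
\end{proof}

\subsection{Rescaling}

It remains to make the map small, which is done as in \cite{AH22}.

\begin{lemma}[Rescaling]\label{lem_scale}
Let $T$ be a compact metric space containing a cone $\cone{J}$ such that $\cone{J}\setminus J$ is open in $T$. If $(\cone{J},J)$ fails the surjection property, then there are non-surjective maps $T\to T$, arbitrarily close to the identity, that fix every point outside $\cone{J}\setminus J$.
\end{lemma}

\begin{proof}
Let $h:\cone{J}\to\cone{J}$ fix $J$ pointwise and omit a point $p$. For $0<\delta<1$, write $z\mapsto\delta z$ for the scaling of the cone towards its tip. Define $h_\delta(\delta z)=\delta h(z)$ for $z\in\cone{J}$, and let $h_\delta$ be the identity on the rest of $T$. This map is continuous, because the topological boundary of $\delta\cone{J}$ in $T$ lies in $\delta J$, which is fixed. It omits $\delta p$. It moves points by at most the diameter of $\delta\cone{J}$, which tends to $0$ with $\delta$.
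\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The positive assertions are Corollary \ref{cor_factors}. By Proposition \ref{prop_not_onto}, the cone pair $(P,J)$ fails the surjection property. Lemma \ref{lem_scale} with $T=P$ gives the negative assertion in 1. For the one in 2, identify $[-1,1]$ with an arc of $\Sp_1$. Then $P$ is a subset of $Y\times\Sp_1$ in which $P\setminus J=(X\setminus L)\times(-1,1)$ is an open set of $Y\times\Sp_1$, so the lemma applies with $T=Y\times\Sp_1$.
\end{proof}

\section{Applications to computable type}\label{sec_computable}

Call a compact subset of the Hilbert cube \textbf{semicomputable} if its complement is the union of a computably enumerable family of rational open balls. Call it \textbf{computable} if, moreover, the rational open balls meeting it can be computably enumerated. A pair $(Z,A)$ has \textbf{computable type} if, whenever $(Z',A')$ is a copy of it in the Hilbert cube with $Z'$ and $A'$ semicomputable, $Z'$ is computable.

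\begin{theorem}[Main theorem of \cite{AH22}]\label{thm_AH}
A simplicial pair $(Z,A)$ in which $A$ has empty interior has computable type if and only if it has the $\epsilon$-surjection property for some $\epsilon>0$.
\end{theorem}

In \cite{AH22}, $A$ is assumed to contain the points of $Z$ that have a neighborhood homeomorphic to $[0,1)$ with the point at $0$. The spaces to which we apply the theorem have no such points.

\subsection{Product with the interval and the circle}

Recall that $(\BB_1,\Sp_0)$ and $\Sp_1$ have computable type \cite{Miller02}.

\begin{corollary}
The simplicial pair $(X,L)$ and the finite simplicial complex $Y$ have computable type. The products $(X,L)\times(\BB_1,\Sp_0)$ and $Y\times\Sp_1$ do not.
\end{corollary}

\begin{proof}
All four are simplicial pairs whose second component has empty interior, so Theorems \ref{thm_main} and \ref{thm_AH} give the result.
\end{proof}

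\subsection{Arbitrary factors}

We add an observation that is not needed for the main result. If both factors may be chosen freely, then the question of \cite{CI21} can be answered with homology alone. The idea of playing two primes against each other goes back to Pontryagin's work on the dimension of products \cite{Pontryagin30}. See also Kodama \cite{Kodama57} on the related problem of homotopically stable points in products.

\begin{proposition}
There are two $3$-dimensional finite simplicial complexes that have computable type and whose product does not.
\end{proposition}

\begin{proof}
For $q\in\{2,3\}$, let $N_q$ be a circle with a disk attached along the $q$-fold covering, and let $Y_q=\sus N_q$. The only $3$-cell of $Y_q$ is dense and is a cycle modulo $q$. So $H_3(Y_q;\Z/q)\to H_3(Y_q,Y_q\setminus\{p\};\Z/q)$ is non-zero for a dense set of points $p$. Every self-map of $Y_q$ homotopic to the identity is therefore surjective, and $Y_q$ has computable type by Theorem \ref{thm_AH}.

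The product $Y_2\times Y_3$ contains $\cone{N_2}\times\cone{N_3}$, which is the cone on the join $N=N_2*N_3$, and $\cone{N}\setminus N$ is open in $Y_2\times Y_3$. The join is simply connected. It is acyclic by the K\"unneth formula, since $\Z/2\otimes\Z/3=\mathrm{Tor}(\Z/2,\Z/3)=0$. Hence $N$ is contractible, so $\cone{N}$ retracts onto $N$. Lemma \ref{lem_scale} and Theorem \ref{thm_AH} show that $Y_2\times Y_3$ does not have computable type.
\end{proof}

\section{Conclusion}\label{sec_conclusion}

The example shows where the extra factor is used. The tangent bundle of $\Sp_5$ is not trivial, even up to homotopy, and this is what forces maps near the identity of $Y$ to be onto. It becomes trivial after adding a line, through $(v,a)\mapsto v+ax$, and the interval or the circle supplies that line. The vector field $ix$ keeps the construction away from the tip of the cone. We only used that $5$ is odd and that $\Sp_5$ is not an H-space. By Adams' theorem \cite{Adams60}, the same proof works with $\Sp_n$ for every odd $n\notin\{1,3,7\}$.

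\appendix

\section{The \texorpdfstring{$5$}{5}-sphere is not an H-space}

We state this classical fact in the form used above, and recall Adem's argument \cite{Adem52}.

\begin{theorem}\label{thm_hspace}
No map $\mu:\Sp_5\times\Sp_5\to\Sp_5$ has degree $\pm1$ on both $\Sp_5\times\{e\}$ and $\{e\}\times\Sp_5$.
\end{theorem}

\begin{proof}
If $\mu$ has degrees $d_1$ and $d_2$ on the two factors, then its Hopf construction is a map $\Sp_{11}\to\Sp_6$ of Hopf invariant $\pm d_1d_2$ (Chapter I, \S5 in \cite{SE62}). In the mapping cone, which has cells in dimensions $0$, $6$ and $12$, the generator $\xi$ of $H^6(\,\cdot\,;\Z/2)$ thus has a non-zero square whenever $d_1d_2$ is odd. But the Adem relation $\Sq^6=\Sq^2\Sq^4+\Sq^5\Sq^1$ gives
\begin{equation*}
\xi^2=\Sq^6\xi=\Sq^2\Sq^4\xi+\Sq^5\Sq^1\xi=0,
\end{equation*}
because there is no cohomology in degrees $10$ and $7$.
\end{proof}

\end{document}
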